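\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Logarithmic forms and Kodaira dimension]{Logarithmic forms and the Kodaira dimension of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Iitaka's inequality $\kappa(X)\geq\kappa(Y)+\kappa(F)$ for algebraic fiber spaces over a base $Y$ of maximal Albanese dimension. The singular hermitian metrics and $L^2$ extension theorems of earlier proofs are replaced by one application of Deligne's degeneration theorem.
\end{abstract}

\maketitle

\section{Introduction}
The following problem of Iitaka is known as $C_{n,m}$.
\begin{conjecture}\label{C-I}
If $F$ is the geometric generic fiber of an algebraic fiber space $f:X\to Y$, then
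$$\kappa(X)\geq\kappa(Y)+\kappa(F).$$
\end{conjecture}
The classical results on it cover the cases where:
\begin{enumerate}
\item $Y$ is a curve or is of general type (cf. \cite{Kawamata81}, \cite{Kawamata82} and \cite{Viehweg83}), and
\item $F$ has a good minimal model or is of general type (cf. \cite{Kawamata85} and \cite{Kollar87}).
\end{enumerate}

The purpose of this paper is to give a simple proof of another case.
\begin{theorem}\label{T-I}
The inequality of Conjecture \ref{C-I} holds whenever $Y$ has maximal Albanese dimension.
\end{theorem}
The hypothesis means that the Albanese morphism of $Y$ is generically finite onto its image. We deduce Theorem \ref{T-I} from the next statement, which contains the first two parts of Ueno's Conjecture K.
\begin{theorem}\label{T-K}
Let $a:X\to A$ be the Albanese morphism of a smooth complex projective variety with $\kappa(X)=0$. For every $m>0$ such that $|mK_X|\ne\emptyset$ we have
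$$a_*\omega_X^{\otimes m}\cong a_*\mathcal O_X=\mathcal O_A.$$
In particular, $a$ is an algebraic fiber space whose general fiber has Kodaira dimension $0$.
\end{theorem}

That $a$ is an algebraic fiber space is due to Kawamata \cite{Kawamata81}. Theorem \ref{T-I} was stated by Chen and Hacon \cite{CH10}. Their argument has a gap (cf. the remark after \cite[Theorem 1.1]{HPS18}), and we use none of its lemmas. Cao and P\u aun \cite{CP17} proved the inequality over abelian varieties. Hacon, Popa and Schnell \cite{HPS18} simplified that proof and obtained both theorems as stated here. Recent preprints give proofs of Conjecture \ref{C-I} in general (cf. \cite{OpenAI26} and \cite{FX26}). These are much more involved: they require subadditivity for fibers of log general type and new positivity theorems for Hodge line bundles.

The closest work to ours is \cite{HPS18}, whose proof has two parts. First, generic vanishing shows that $a_*\omega_X^{\otimes m}$ is a unipotent vector bundle. This idea goes back to \cite{Hacon04}, and we keep this part unchanged. The main difficulty is then to show that the unipotent bundle is trivial. For this, \cite{HPS18} uses Narasimhan--Simha metrics, singular hermitian metrics on direct images, and the Ohsawa--Takegoshi theorem with sharp constant.

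Our contribution is to replace all of this analysis by the following observation. Let $D\in|mK_X|$ and let $\sigma$ be an $m$-th root of the corresponding pluricanonical form, defined on a cover of $X$. Unipotency and Deligne's theorem force $\varphi\sigma$ to have at most simple poles, for every local section $\varphi$ of $a_*\mathcal O_X(kD)$ and every $k>0$. The same bound then applies to all powers of $\varphi$, and so $\varphi$ has no poles.

The tools in this step are not new. The consequence of Deligne's theorem that we need is the injectivity theorem of Esnault--Viehweg \cite{EV92}, in the form given by Ambro \cite{Ambro14}. Extracting a root of a pluricanonical form when $\kappa(X)=0$ is a device of Fujita (cf. \cite{Kawamata81}), and mixed Hodge theory is applied to thickenings of a pluricanonical divisor in \cite{Kawamata92}.

We also shorten the usual passage from Theorem \ref{T-K} to Theorem \ref{T-I} through the Iitaka fibration (cf. \cite{CH02}, \cite{CH10} and \cite{HPS18}). Our version needs neither subadditivity over a base of general type nor the structure theorem for finite covers of abelian varieties.

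\section{Preliminaries}
\subsection{Notation}\label{s-not}
All varieties are irreducible and defined over $\mathbb C$. For a smooth projective variety $X$, the {\bf plurigenera} are $P_m(X)=h^0(X,\omega_X^{\otimes m})$. The {\bf Kodaira dimension} $\kappa(X)$ is the largest dimension of the image of a pluricanonical map $\phi_{|mK_X|}$, or $-\infty$ if $P_m(X)=0$ for all $m>0$. Thus $\kappa(X)=0$ exactly when $\max_{m>0}P_m(X)=1$.

An {\bf algebraic fiber space} is a surjective morphism $f:X\to Y$ of smooth projective varieties with connected fibers. Smoothness is no restriction in Theorem \ref{T-I}, since the Kodaira dimension of a singular variety is that of a resolution.

A {\bf general} point is one outside a suitable countable union of proper closed subsets. A general fiber $F$ of $f$ satisfies
$$P_m(F)={\rm rank}\, f_*\omega_X^{\otimes m}\qquad\forall m>0,$$
and so does the geometric generic fiber. (By invariance of plurigenera \cite{Siu02}, so does every smooth fiber. The theorems therefore do not depend on this convention.)

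We will use two elementary results of Iitaka (cf. \cite[\S 6]{Ueno75}).
\begin{enumerate}
\item If $\kappa(X)\geq0$, then after a birational modification of $X$ there is an algebraic fiber space $X\to Z$, the {\bf Iitaka fibration}, such that $\dim Z=\kappa(X)$ and the general fiber has Kodaira dimension $0$.
\item Every algebraic fiber space $X\to Y$ with general fiber $F$ satisfies {\bf easy addition}: $\kappa(X)\leq\kappa(F)+\dim Y$.
\end{enumerate}

\subsection{Unipotent vector bundles}
A vector bundle $\mathcal U$ on an abelian variety $A$ is {\bf unipotent} if it has a filtration
$$0=\mathcal U_0\subset\mathcal U_1\subset\dots\subset\mathcal U_r=\mathcal U$$
with $\mathcal U_i/\mathcal U_{i-1}\cong\mathcal O_A$. We allow $r=0$.

\begin{lemma}\label{l-hom}
If $\mathcal U$ is unipotent and $\mathcal G$ is an $\mathcal O_A$-module with $H^0(A,\mathcal G)=0$, then ${\rm Hom}(\mathcal U,\mathcal G)=0$.
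\end{lemma}
\begin{proof}
Use induction on $i$ and the exact sequences
$$0\to H^0(A,\mathcal G)\to{\rm Hom}(\mathcal U_i,\mathcal G)\to{\rm Hom}(\mathcal U_{i-1},\mathcal G).$$
\end{proof}

\subsection{Generic vanishing}
We quote two standard results, both of which are also used in \cite{HPS18}. For a coherent sheaf $\mathcal F$ on a smooth projective variety $X$, let
$$V^i(\mathcal F)=\{P\in{\rm Pic}^0(X)\mid H^i(X,\mathcal F\otimes P)\neq0\}.$$
A coherent sheaf $\mathcal F$ on an abelian variety is a {\bf GV-sheaf} if $V^i(\mathcal F)$ has codimension at least $i$ for all $i$.

\begin{theorem}\label{t-GV}
Let $A$ be an abelian variety.
\begin{enumerate}
\item For any morphism $g:X\to A$ from a smooth projective variety and any $m>0$, the sheaf $g_*\omega_X^{\otimes m}$ is a GV-sheaf.
\item A GV-sheaf $\mathcal F$ on $A$ with $V^0(\mathcal F)\subset\{\mathcal O_A\}$ is a unipotent vector bundle. In particular, if $V^0(\mathcal F)=\emptyset$, then $\mathcal F=0$.
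\end{enumerate}
\end{theorem}
Part (1) is \cite[Theorem 1.10]{PS14}. Part (2) is \cite[Corollary 3.2(4)]{Hacon04}, whose hypothesis is equivalent to the GV condition by \cite{PP11}. The last assertion holds because a nonzero unipotent bundle has a nonzero section.

\begin{theorem}\label{t-tors}
For any smooth projective variety $X$ and any $m>0$, the set $V^0(\omega_X^{\otimes m})$ is a finite union of translates of abelian subvarieties of ${\rm Pic}^0(X)$ by torsion points. In particular, its torsion points are dense in it.
\end{theorem}
This is the pluricanonical version of Simpson's theorem \cite{Simpson93}. See \cite[\S 3]{CH04} and \cite[Theorem 3.5]{Lai11}, or the account in \cite{HPS18}.

\section{Logarithmic forms}
\subsection{The injectivity theorem}
The next result is \cite[Theorem 2.1]{Ambro14} (cf. also \cite[5.1]{EV92}). We recall its proof.

\begin{theorem}\label{t-inj}
Let $\Sigma$ be a reduced simple normal crossing divisor on a smooth projective variety $X$, and let $j:U=X\setminus\Sigma\to X$ be the inclusion. Then the natural map
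$$H^i(X,\omega_X(\Sigma))\to H^i(X,j_*\omega_U)$$
is injective for all $i$.
\end{theorem}
\begin{proof}
Let $n=\dim X$. By \cite[3.1.8, 3.2.13]{Deligne71}, restriction to $U$ identifies the hypercohomology of $\Omega_X^\bullet(\log\Sigma)$ with $H^*(U,\mathbb C)$, and the spectral sequence
$$E_1^{p,q}=H^q(X,\Omega^p_X(\log\Sigma))\Longrightarrow H^{p+q}(U,\mathbb C)$$
degenerates at $E_1$. Hence the inclusion of complexes $\omega_X(\Sigma)[-n]\subset\Omega_X^\bullet(\log\Sigma)$ induces an injection $H^i(X,\omega_X(\Sigma))\to H^{n+i}(U,\mathbb C)$. On $U$ this inclusion becomes $\omega_U[-n]\subset\Omega_U^\bullet$, so the injection factors as
$$H^i(X,\omega_X(\Sigma))\to H^i(X,j_*\omega_U)\to H^i(U,\omega_U)\to H^{n+i}(U,\mathbb C).$$
The first arrow is therefore injective.
\end{proof}

\subsection{Roots of pluricanonical forms}
For the rest of this section, $X$ is a smooth projective variety with $\kappa(X)=0$. We fix a nonzero section $s\in H^0(X,\omega_X^{\otimes m})$ with divisor $D$, and we let $U=X\setminus{\rm Supp}(D)$.

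The $m$-th roots of $s$ in the total space of $\omega_U$ form a finite \'etale cover of $U$. Let $\pi:U'\to U$ be a connected component of this cover. The tautological section $\sigma$ of $\pi^*\omega_U=\omega_{U'}$ vanishes nowhere and satisfies $\sigma^{\otimes m}=\pi^*s$.

By resolution of singularities, there is an open immersion $j:U'\to X'$ into a smooth projective variety such that $\Sigma=X'\setminus U'$ is a simple normal crossing divisor and $\pi$ extends to a surjective morphism $\pi:X'\to X$. The pluricanonical form $\pi^*s$ is regular on $X'$, and hence so is $\sigma$. We consider the quasi-coherent sheaf
$$\mathcal Q=j_*\omega_{U'}/\omega_{X'}(\Sigma),$$
which records poles of order at least two along $\Sigma$.

\begin{lemma}\label{l-Q}
We have $H^0(X',\mathcal Q)=0$.
\end{lemma}
\begin{proof}
Since $\kappa(X)=0$,
$$H^0(U,\mathcal O_U)=\bigcup_{k>0}H^0(X,\mathcal O_X(kD))=\mathbb C.$$
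A regular function on $U'$ is a root of its characteristic polynomial over $U$, whose coefficients are therefore constant. As $U'$ is connected, the function is constant. Since $\sigma$ trivializes $\omega_{U'}$, we get $H^0(U',\omega_{U'})=\mathbb C\sigma$. Now consider the exact sequence
\begin{multline*}
H^0(X',\omega_{X'}(\Sigma))\to H^0(U',\omega_{U'})\to H^0(X',\mathcal Q)\\
\to H^1(X',\omega_{X'}(\Sigma))\to H^1(X',j_*\omega_{U'}).
\end{multline*}
The first map is surjective because $\sigma$ is regular on $X'$. The last map is injective by Theorem \ref{t-inj}. Hence the middle term vanishes.
\end{proof}

\subsection{Bounding poles}
We now come to the key step.

\begin{lemma}\label{l-key}
Let $a:X\to A$ be a morphism to an abelian variety such that $a_*\mathcal O_X(kD)$ is unipotent for all $k>0$. Then the inclusion $a_*\mathcal O_X\subset a_*\mathcal O_X(D)$ is an equality.
\end{lemma}
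\begin{proof}
We view local sections of $\mathcal O_X(kD)$ as rational functions on $X$ with poles only along $D$. Sending $\psi$ to the class of $(\pi^*\psi)\,\sigma$ defines a homomorphism of $\mathcal O_A$-modules
$$\lambda_k:a_*\mathcal O_X(kD)\to(a\circ\pi)_*\mathcal Q.$$
The source is unipotent, and the target has no nonzero global sections by Lemma \ref{l-Q}. By Lemma \ref{l-hom}, $\lambda_k=0$ for all $k>0$.

Let $A^\circ\subset A$ be open and let $\varphi$ be a nonzero section of $a_*\mathcal O_X(D)$ over $A^\circ$. Then $\varphi^k$ is a section of $a_*\mathcal O_X(kD)$ over $A^\circ$. The equation $\lambda_k(\varphi^k)=0$ says that $(\pi^*\varphi)^k\sigma$ is a section of $\omega_{X'}(\Sigma)$ over $(a\circ\pi)^{-1}(A^\circ)$. So for any prime divisor $E\subset X'$ meeting this open set,
$$k\cdot{\rm ord}_E(\pi^*\varphi)+{\rm ord}_E(\sigma)\geq-1\qquad\forall k>0.$$
Letting $k\to\infty$ gives ${\rm ord}_E(\pi^*\varphi)\geq0$. Every prime divisor of $X$ meeting $a^{-1}(A^\circ)$ is the image of such an $E$. Hence $\varphi$ is regular on $a^{-1}(A^\circ)$.
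\end{proof}

\section{Proofs of Theorems \ref{T-I} and \ref{T-K}}
We begin with two known consequences of generic vanishing, proved here as in \cite{HPS18}.

\begin{lemma}\label{l-unip}
Let $a:X\to A$ be the Albanese morphism of a smooth projective variety with $\kappa(X)=0$. If $P_m(X)\neq0$, then $a_*\omega_X^{\otimes m}$ is unipotent.
\end{lemma}
\begin{proof}
Let $D\in|mK_X|$. Suppose that $P\in V^0(\omega_X^{\otimes m})$ has finite order $r$, and pick $D'\in|mK_X+P|$. Both $rD$ and $rD'$ belong to $|rmK_X|$, which has only one member. Thus $D=D'$ and $P\cong\mathcal O_X$. By Theorem \ref{t-tors}, $V^0(\omega_X^{\otimes m})=\{\mathcal O_X\}$.

Since $a^*:{\rm Pic}^0(A)\to{\rm Pic}^0(X)$ is an isomorphism, the projection formula gives $V^0(a_*\omega_X^{\otimes m})=\{\mathcal O_A\}$. We conclude by Theorem \ref{t-GV}.
\end{proof}

\begin{lemma}\label{l-nonv}
Let $f:X\to Y$ be an algebraic fiber space whose general fiber $F$ satisfies $\kappa(F)\geq0$. If $Y$ has maximal Albanese dimension, then $\kappa(X)\geq0$.
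\end{lemma}
\begin{proof}
Pick $m>0$ with $P_m(F)>0$, so that $f_*\omega_X^{\otimes m}$ has positive rank. The Albanese morphism $b$ of $Y$ is finite over a dense open subset of its image, and so $(b\circ f)_*\omega_X^{\otimes m}\neq0$. By Theorem \ref{t-GV} and the projection formula, $V^0(\omega_X^{\otimes m})$ is not empty. By Theorem \ref{t-tors}, it contains a point $P$ of finite order $r$. The $r$-th power of a nonzero section of $\omega_X^{\otimes m}\otimes P$ is a nonzero section of $\omega_X^{\otimes rm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-K}]
Let $D\in|mK_X|$. By Lemma \ref{l-unip}, the sheaf $a_*\mathcal O_X(kD)\cong a_*\omega_X^{\otimes km}$ is unipotent for all $k>0$. By Lemma \ref{l-key},
$$a_*\omega_X^{\otimes m}\cong a_*\mathcal O_X(D)=a_*\mathcal O_X.$$
In particular, the $\mathcal O_A$-algebra $a_*\mathcal O_X$ is a unipotent vector bundle, of some rank $r>0$. The map $\frac1r{\rm Tr}$ splits the unit $\mathcal O_A\to a_*\mathcal O_X$, so $a_*\mathcal O_X=\mathcal O_A\oplus\mathcal E$. As $h^0(X,\mathcal O_X)=1$, we have $H^0(A,\mathcal E)=0$. By Lemma \ref{l-hom}, the projection $a_*\mathcal O_X\to\mathcal E$ is zero, and hence $\mathcal E=0$.

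Thus $a_*\mathcal O_X=\mathcal O_A$, so that $a$ is surjective with connected fibers. Applying the above to every multiple of $m$, we see that the general fiber $F$ has $P_{km}(F)=1$ for all $k>0$. Therefore $\kappa(F)=0$.
\end{proof}

\begin{corollary}\label{c-0}
Suppose that $f:X\to Y$ is an algebraic fiber space, $\kappa(X)=0$ and $Y$ has maximal Albanese dimension. Then both $Y$ and the general fiber $F$ have Kodaira dimension $0$.
\end{corollary}
\begin{proof}
Let $a:X\to A$ and $b:Y\to B$ be the Albanese morphisms. For a suitable choice of origins, $b\circ f=u\circ a$ for a homomorphism $u:A\to B$. Let $A'$ be the quotient of $A$ by the identity component of $\ker(u)$, and let $a':X\to A'$ be the induced morphism. Pushing forward the isomorphisms of Theorem \ref{T-K} to $A'$, we obtain
$$a'_*\omega_X^{\otimes m}\cong a'_*\mathcal O_X=\mathcal O_{A'}$$
whenever $P_m(X)\ne0$.

Since $A'\to B$ is finite, $X\to A'\to B$ is the Stein factorization of $b\circ f$. Since $f_*\mathcal O_X=\mathcal O_Y$, the morphism $a'$ factors through $f$, and $Y\to A'\to B$ is the Stein factorization of $b$. As $b$ is generically finite onto its image, $Y\to A'$ is birational. Hence $\kappa(Y)=0$, and $F$ is a general fiber of $a'$. It follows that $P_m(F)=1$ for all sufficiently divisible $m$, and so $\kappa(F)=0$.
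\end{proof}

\begin{proof}[Proof of Theorem \ref{T-I}]
We may assume that $\kappa(F)\geq0$, and then $\kappa(X)\geq0$ by Lemma \ref{l-nonv}. Birational modifications of $X$ change neither $\kappa(X)$ nor $\kappa(F)$, so we may assume that the Iitaka fibration is a morphism $h:X\to Z$. Take the Stein factorization of $(f,h):X\to Y\times Z$, resolve the intermediate variety, and modify $X$ once more. This gives a factorization of $(f,h)$ as
$$\begin{CD}
X @>{e}>> W @>{(p,q)}>> Y\times Z,
\end{CD}$$
where $e$ is an algebraic fiber space and $(p,q)$ is generically finite onto its image. The fibers of $p$ and $q$ are images of fibers of $f$ and $h$, so $p$ and $q$ are algebraic fiber spaces too.

Fix a general point $w\in W$. Then $y=p(w)$ and $z=q(w)$ are general points of $Y$ and $Z$. We denote fibers over these points by subscripts; all of them are smooth and connected. The morphism $e$ restricts to algebraic fiber spaces
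$$F=X_y\to W_y\qquad{\rm and}\qquad X_z\to W_z.$$
For each $m$, the open subset of $W$ over which the fibers of $e$ are smooth and have the generic value of $P_m$ contains $w$, and so it meets both $W_y$ and $W_z$. Hence the general fibers of both restrictions have Kodaira dimension $\kappa(X_w)$.

By generic smoothness, $(p,q)$ has injective differential at $w$, and the Albanese morphism $b$ of $Y$ has injective differential at $y$. Therefore $p|_{W_z}$ and $b\circ p|_{W_z}$ have injective differential at $w$. In particular, $\dim p(W_z)=\dim W_z$ and $W_z$ has maximal Albanese dimension. Since $\kappa(X_z)=0$, Corollary \ref{c-0} applied to $X_z\to W_z$ gives
$$\kappa(X_w)=0\qquad{\rm and}\qquad\kappa(W_z)=0.$$

The first equality bounds $\kappa(F)$. Indeed, easy addition for $F\to W_y$ gives
\begin{equation}\label{e-F}
\kappa(F)\leq\dim W_y=\dim W-\dim Y.
\end{equation}

The second equality bounds $\kappa(Y)$. Let $c=\dim W-\dim Y$. The cotangent space $T_w^*W$ is spanned by $p^*T_y^*Y$ and $q^*T_z^*Z$, and the former has codimension $c$. We may thus choose $\theta_1,\dots,\theta_c\in T_z^*Z$ whose pullbacks span a complement of $p^*T_y^*Y$. Each $q^*\theta_i$ is a global section of $\Omega^1_W|_{W_z}$. Wedge product with $q^*\theta_1\wedge\dots\wedge q^*\theta_c$ defines a homomorphism of line bundles
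$$(p^*\omega_Y)|_{W_z}\to\omega_W|_{W_z}\cong\omega_{W_z},$$
which is nonzero at $w$ and hence injective. Therefore
$$h^0(W_z,(p^*\omega_Y^{\otimes m})|_{W_z})\leq P_m(W_z)\leq1\qquad\forall m>0.$$
We may assume that $\kappa(Y)\geq0$ and choose $m$ such that the image of $\phi=\phi_{|mK_Y|}$ has dimension $\kappa(Y)$. Since $y$ is general, $\phi$ is defined at $y$ and its fiber has dimension $\dim Y-\kappa(Y)$ there. By the last inequality, $\phi$ is constant on $p(W_z)$ in a neighborhood of $y$. Thus
\begin{equation}\label{e-Y}
\kappa(Y)\leq\dim Y-\dim W_z.
\end{equation}

Adding \eqref{e-F} and \eqref{e-Y}, we conclude that
\[
\kappa(F)+\kappa(Y)\leq\dim W-\dim W_z=\dim Z=\kappa(X).\qedhere
\]
\end{proof}

\begin{thebibliography}{Kawamata92}

\bibitem[Ambro14]{Ambro14} F. Ambro, {\it An injectivity theorem}, Compos. Math. {\bf 150} (2014), 999--1023.

\bibitem[CP17]{CP17} J. Cao and M. P\u aun, {\it Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. {\bf 207} (2017), 345--387.

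\bibitem[CH02]{CH02} J. A. Chen and C. D. Hacon, {\it On algebraic fiber spaces over varieties of maximal Albanese dimension}, Duke Math. J. {\bf 111} (2002), 159--175.

\bibitem[CH04]{CH04} J. A. Chen and C. D. Hacon, {\it On the irregularity of the image of the Iitaka fibration}, Comm. Algebra {\bf 32} (2004), 203--215.

\bibitem[CH10]{CH10} J. A. Chen and C. D. Hacon, {\it Kodaira dimension of irregular varieties}, arXiv:1008.2404.

\bibitem[Deligne71]{Deligne71} P. Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem[EV92]{EV92} H. Esnault and E. Viehweg, {\it Lectures on vanishing theorems}, DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem[FX26]{FX26} J. Fu and Y. Xiao, {\it Positivity of Hodge line bundles and an analytic proof of Iitaka subadditivity}, arXiv:2612.28601.

\bibitem[Hacon04]{Hacon04} C. D. Hacon, {\it A derived category approach to generic vanishing}, J. Reine Angew. Math. {\bf 575} (2004), 173--187.

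\bibitem[HPS18]{HPS18} C. D. Hacon, M. Popa and C. Schnell, {\it Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun}, Local and global methods in algebraic geometry, Contemp. Math. {\bf 712} (2018), 143--195.

\bibitem[Kawamata81]{Kawamata81} Y. Kawamata, {\it Characterization of abelian varieties}, Compositio Math. {\bf 43} (1981), 253--276.

\bibitem[Kawamata82]{Kawamata82} Y. Kawamata, {\it Kodaira dimension of algebraic fiber spaces over curves}, Invent. Math. {\bf 66} (1982), 57--71.

\bibitem[Kawamata85]{Kawamata85} Y. Kawamata, {\it Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. {\bf 363} (1985), 1--46.

\bibitem[Kawamata92]{Kawamata92} Y. Kawamata, {\it Abundance theorem for minimal threefolds}, Invent. Math. {\bf 108} (1992), 229--246.

\bibitem[Koll\'ar87]{Kollar87} J. Koll\'ar, {\it Subadditivity of the Kodaira dimension: fibers of general type}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. {\bf 10} (1987), 361--398.

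\bibitem[Lai11]{Lai11} C.-J. Lai, {\it Varieties fibered by good minimal models}, Math. Ann. {\bf 350} (2011), 533--547.

\bibitem[OpenAI26]{OpenAI26} OpenAI, {\it Projective Hodge lines and ordinary Iitaka subadditivity}, preprint (2026), github.com/openai/math.

\bibitem[PP11]{PP11} G. Pareschi and M. Popa, {\it GV-sheaves, Fourier--Mukai transform, and generic vanishing}, Amer. J. Math. {\bf 133} (2011), 235--271.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, {\it On direct images of pluricanonical bundles}, Algebra Number Theory {\bf 8} (2014), 2273--2295.

\bibitem[Simpson93]{Simpson93} C. Simpson, {\it Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 26} (1993), 361--401.

\bibitem[Siu02]{Siu02} Y.-T. Siu, {\it Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

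\bibitem[Ueno75]{Ueno75} K. Ueno, {\it Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\bibitem[Viehweg83]{Viehweg83} E. Viehweg, {\it Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. {\bf 1} (1983), 329--353.

\end{thebibliography}
\end{document}
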